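\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Xs}{\mathsf{X}}
\newcommand{\Ys}{\mathsf{Y}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ps}{\mathbb{P}_\star}
\newcommand{\Es}{\mathbb{E}_\star}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\title{Forgetting of the initial distribution for Hidden Markov Models:\\
a proof with a single chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Douc, Fort, Moulines and Priouret on
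the exponential forgetting of the filter under local Doeblin and drift
conditions. The analysis of a pair of independent chains is replaced by a sign
argument. Whenever the difference of the two suitably scaled filters gives
non-positive mass to the local Doeblin set, the minorizing part of the kernel
can be dropped from an upper bound. After exchanging the two filters if
necessary, this happens at least half of the time. Both the pathwise result
and the bound in expectation are obtained, with no additional assumption.
\end{abstract}

\section{Definitions and notation}

A Hidden Markov Model (HMM) describes a Markov chain $\{X_k\}_{k\ge0}$ which is
seen only through noisy observations. It is specified by a Markov kernel $Q$ on
a measurable space $(\Xs,\mathcal X)$ and a measurable likelihood
$g:\Xs\times\Ys\to[0,\infty)$, where $(\Ys,\mathcal Y)$ is the observation space
and $g(x,\cdot)$ is the density of an observation made in state $x$. Write
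$\E_\nu$ for the expectation when the chain has kernel $Q$ and initial law
$\nu$. Given $y_{0:n}=(y_0,\dots,y_n)$, the \emph{filtering distribution} is
\begin{equation}\label{eq:filter}
\phi_{\nu,n}[y_{0:n}](A)
=\frac{\E_\nu\left[\prod_{i=0}^n g(X_i,y_i)\,\one_A(X_n)\right]}
      {\E_\nu\left[\prod_{i=0}^n g(X_i,y_i)\right]},\qquad A\in\mathcal X .
\end{equation}
If the denominator is $0$ or $\infty$, we let $\phi_{\nu,n}[y_{0:n}]$ be some
fixed probability measure. The filter \emph{forgets} its initial distribution
if $\phi_{\nu,n}$ and $\phi_{\nu',n}$ approach each other as $n$ grows. The
distance between probability measures is
$\tv{\mu-\mu'}=\sup_{A}|\mu(A)-\mu'(A)|\le1$.

Forgetting without a rate goes back to Ocone and Pardoux \cite{OP}. Exponential
rates were obtained by Atar and Zeitouni \cite{AZ} and by Del Moral and
Guionnet \cite{DG} when $Q(x,\cdot)$ is bounded above and below, uniformly in
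$x$, by multiples of one measure. This excludes most models on unbounded
spaces. Kleptsyna and Veretennikov \cite{KV} treated a class of such models
using only a local form of the two-sided bound. Douc, Fort, Moulines and
Priouret \cite{DFMP} then proved the general theorem considered here, in which
the observations need not come from the model.

The proof in \cite{DFMP} builds on \cite{KV} and on an idea which it traces to
Budhiraja and Ocone \cite{BO}. The difference of the two filters is put over a
common denominator, and the numerator is expressed through two independent
chains. The product kernel is split in two, the numerator is expanded into
$2^n$ terms, and all but one of them are cancelled by symmetry. The remaining
term is controlled by counting the joint visits of the two chains to a set and
by a supermartingale on $\Xs\times\Xs$. This method also underlies the later
extensions \cite{DGLM,DM,GW}, and is followed again in the recent work
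\cite[Lemma~4.8]{DMG}. Under different assumptions, forgetting has been derived
from a coupling of the conditional chains \cite{DMR} and from weighted-norm
contraction of positive semigroups \cite{DHJ}.

The proof below uses one chain, with no product space, coupling or conditional
kernels. Its starting point is the classical splitting of a kernel into a
rank-one part and a remainder, due to Doeblin and, in local form, to Nummelin
\cite{Nu}. We do not try to make the rank-one part cancel. We only look at the
\emph{sign} of its contribution, and discard it when that sign is favourable
(Proposition~\ref{prop:sign}). To our knowledge this step is new, as is the
observation that the sign may be assumed favourable half of the time. The
remaining ingredients come from \cite{DFMP}: the lower bound on the likelihood,
the use of the drift function, and the separation of paths according to the
time spent outside a set. They are proved here in the one-chain form that we
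need, so that no outside result is used.

Section~\ref{sec:main} contains the assumptions and the two theorems, and
Section~\ref{sec:example} an illustration. The whole proof is in
Section~\ref{sec:proof}. The appendix concerns a misprint in \cite{DFMP} and is
not needed for the proof.

\section{Assumptions and main results}\label{sec:main}

The assumptions are those of \cite{DFMP}. A set $\Cs\in\mathcal X$ is a
\emph{local Doeblin set} (LD-set) if there are a measure $\lambda_\Cs$ with
$\lambda_\Cs(\Cs)>0$ and constants $\epsilon^-_\Cs,\epsilon^+_\Cs>0$ such that
\begin{equation}\label{eq:LD}
\epsilon^-_\Cs\,\lambda_\Cs(A\cap\Cs)\le Q(x,A\cap\Cs)
\le\epsilon^+_\Cs\,\lambda_\Cs(A\cap\Cs),\qquad x\in\Cs,\ A\in\mathcal X .
\end{equation}
Then $\lambda_\Cs(\Cs)<\infty$ and
$\rho_\Cs=1-\epsilon^-_\Cs/\epsilon^+_\Cs$ belongs to $[0,1)$. For a measurable
function $V:\Xs\to[1,\infty)$ and $A\in\mathcal X$, put
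\[
\Upsilon_A(y)=\sup_{x\in A}\,g(x,y)\,QV(x)/V(x).
\]
We use the conventions $\sup\emptyset=0$, $0^0=1$ and $0\cdot\infty=0$, and a
sum of logarithms is read as the logarithm of the product.
\begin{itemize}
\item[(H1)] The function $g$ is everywhere positive.
\item[(H2)] There are $\Ks\in\mathcal Y$ and $V:\Xs\to[1,\infty)$ with the
following property: for each $\eta>0$, some LD-set $\Cs$ satisfies
$\Upsilon_{\Cs^c}(y)\le\eta\,\Upsilon_\Xs(y)$ for every $y\in\Ks$.
\end{itemize}
For an LD-set $\Ds$ and a probability measure $\nu$, let
\[
\Phi_{\nu,\Ds}(y_0,y_1)=\E_\nu\left[g(X_0,y_0)\,g(X_1,y_1)\,\one_\Ds(X_1)\right],
\qquad
\Psi_\Ds(y)=\lambda_\Ds\left(g(\cdot,y)\one_\Ds\right).
\]
The observations $\{Y_k\}_{k\ge0}$ form an arbitrary $\Ys$-valued process on a
probability space $(\Omega,\mathcal A,\Ps)$. The first result is
\cite[Theorem~1]{DFMP}.

\begin{thm}\label{thm:as}
Assume (H1) and (H2). Suppose that there are an LD-set $\Ds$, $M>0$ and
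$\gamma\in(0,1)$ such that, $\Ps$-almost surely,
\begin{align}
&\liminf_{n\to\infty}n^{-1}\sum_{i=0}^n\one_\Ks(Y_i)\ge(1+\gamma)/2,
\label{eq:hK}\\
&\limsup_{n\to\infty}n^{-1}\sum_{i=0}^n\log\Upsilon_\Xs(Y_i)<M,
\label{eq:hU}\\
&\liminf_{n\to\infty}n^{-1}\sum_{i=2}^n\log\Psi_\Ds(Y_i)>-M .
\label{eq:hP}
\end{align}
Then there is $c>0$ such that, for all probability measures $\nu,\nu'$ with
$\nu(V)+\nu'(V)<\infty$, $\nu Q\one_\Ds>0$ and $\nu'Q\one_\Ds>0$,
\[
\limsup_{n\to\infty}n^{-1}\log
\tv{\phi_{\nu,n}[Y_{0:n}]-\phi_{\nu',n}[Y_{0:n}]}<-c,\qquad\Ps\text{-a.s.}
\]
\end{thm}

The same argument gives the companion bound in expectation.

\begin{thm}\label{thm:mean}
Assume (H2). Let $\Ds$ be an LD-set, $M_0,M_1,M_2>0$ and $\gamma\in(0,1)$.
There is $\beta\in(0,1)$ such that, for all probability measures $\nu,\nu'$ and
all $n\ge1$,
\begin{equation}\label{eq:mean}
\Es\tv{\phi_{\nu,n}[Y_{0:n}]-\phi_{\nu',n}[Y_{0:n}]}
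\le\beta^n\left[1+\nu(V)\vee\nu'(V)\right]
+r_0(\nu,n)+r_0(\nu',n)+\sum_{j=1}^3r_j(n),
\end{equation}
where
\begin{align*}
r_0(\nu,n)&=\Ps\Big(\log\Phi_{\nu,\Ds}(Y_0,Y_1)\le-M_0n\Big),&
r_1(n)&=\Ps\Big(\sum_{i=0}^n\log\Upsilon_\Xs(Y_i)\ge M_1n\Big),\\
r_2(n)&=\Ps\Big(\sum_{i=2}^n\log\Psi_\Ds(Y_i)\le-M_2n\Big),&
r_3(n)&=\Ps\Big(\sum_{i=1}^n\one_\Ks(Y_i)\le\frac{1+\gamma}2\,n\Big).
\end{align*}
\end{thm}

\begin{rem}\label{rem:compare}
The corresponding bound in \cite{DFMP} has the product $\nu(V)\nu'(V)$ in place
of the maximum, so \eqref{eq:mean} is slightly sharper. In the March 2007
version of that paper, the sum defining $r_2$ is printed as starting at $i=0$,
whereas the proof uses the sum from $i=2$, as above. The appendix shows that
the statement with $i=0$ can fail. Theorem~\ref{thm:as} is not affected.
\end{rem}

\section{Example}\label{sec:example}

Sufficient conditions for the assumptions, and applications to the tobit,
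non-linear state-space and stochastic volatility models, are given in
\cite[Sections 3 and 4]{DFMP}. As a simple illustration, take
$Q(x,\cdot)=\mathcal N(ax,1)$ with $a\in\mathbb R$, and let $g(x,\cdot)$ be the
density of $\mathcal N(x,1)$. Compact intervals of positive length are LD-sets,
with $\lambda_\Cs$ the uniform distribution, and (H2) holds with $V\equiv1$ and
any compact $\Ks$. The function $\Upsilon_\Xs$ is constant, and
$\log\Psi_{[-1,1]}(y)\ge-y^2-2$.

Suppose that $\limsup_nn^{-1}\sum_{i=0}^nY_i^2\le b$ almost surely, for a
constant $b>0$. Then \eqref{eq:hK} holds with $\Ks=[-2\sqrt b,2\sqrt b]$ and
$\gamma=1/2$, and \eqref{eq:hU}--\eqref{eq:hP} hold with $M=b+3$.
Theorem~\ref{thm:as} therefore applies to every pair $\nu,\nu'$.

\section{Proof of Theorems \ref{thm:as} and \ref{thm:mean}}\label{sec:proof}

Fix $n\ge1$ and $y_{0:n}$, and abbreviate
\[
g_i=g(\cdot,y_i),\qquad G_k=\prod_{i=0}^kg_i(X_i),\qquad
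Z_\nu=\E_\nu[G_n],\qquad\phi_\nu=\phi_{\nu,n}[y_{0:n}].
\]
Suppose for the moment that $Z_\nu,Z_{\nu'}>0$ and that $\E_\nu[G_k]$ and
$\E_{\nu'}[G_k]$ are finite for $k\le n$. Define the finite signed measures
\begin{equation}\label{eq:sigma}
\sigma_k(A)=\frac{\E_\nu[G_k\one_A(X_k)]}{Z_\nu}
-\frac{\E_{\nu'}[G_k\one_A(X_k)]}{Z_{\nu'}},\qquad0\le k\le n .
\end{equation}
The normalizing constants are those of the final time $n$. Thus
$\sigma_n=\phi_\nu-\phi_{\nu'}$, while the evolution in $k$ is linear:
$\sigma_{k+1}(dx)=g_{k+1}(x)\,\sigma_kQ(dx)$.

\begin{prop}\label{prop:sign}
Let $\Cs$ be an LD-set, and let $J\subset\{0,\dots,n-1\}$ be such that
$\sigma_k(\Cs)\le0$ for all $k\in J$. Then
\[
\tv{\phi_\nu-\phi_{\nu'}}\le Z_\nu^{-1}\,\E_\nu\left[G_n\,\rho_\Cs^{N}\right],
\qquad\text{where}\quad N=\sum_{k\in J}\one_\Cs(X_k)\one_\Cs(X_{k+1}).
\]
\end{prop}

\begin{proof}
Let $R(x,A)=Q(x,A)-\epsilon^-_\Cs\one_\Cs(x)\lambda_\Cs(A\cap\Cs)$. The two
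inequalities in \eqref{eq:LD} give, respectively,
\begin{equation}\label{eq:R}
0\le R(x,dx')\le\rho_\Cs^{\one_\Cs(x)\one_\Cs(x')}\,Q(x,dx').
\end{equation}
For $k\in J$ we have
\[
\sigma_kQ=\sigma_kR+\epsilon^-_\Cs\,\sigma_k(\Cs)\,\lambda_\Cs(\cdot\cap\Cs)
\le\sigma_kR .
\]
Hence, setting $Q_k=R$ for $k\in J$ and $Q_k=Q$ otherwise,
$\sigma_{k+1}(dx)\le g_{k+1}(x)\,\sigma_kQ_k(dx)$ for every $k<n$. Non-negative
kernels preserve inequalities between signed measures, and
$\sigma_0(dx)\le Z_\nu^{-1}g_0(x)\nu(dx)$. By induction and \eqref{eq:R}, for
any $A\in\mathcal X$,
\[
\sigma_n(A)\le Z_\nu^{-1}\,\nu\left[g_0Q_0g_1\cdots Q_{n-1}g_n\one_A\right]
\le Z_\nu^{-1}\,\E_\nu\left[G_n\,\rho_\Cs^N\right].
\]
Finally $\sigma_n(\Xs)=0$, so that
$\tv{\phi_\nu-\phi_{\nu'}}=\sup_A\sigma_n(A)$.
\end{proof}

\begin{rem}
When $g\equiv1$ and $\Cs=\Xs$, every $\sigma_k(\Cs)$ vanishes and this is
Doeblin's argument. In general $\sigma_k(\Cs)$ does not vanish, and we have no
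information on its sign. None is needed, because exchanging $\nu$ and $\nu'$
reverses all the signs and leaves the distance unchanged.
\end{rem}

Next comes the lower bound on $Z_\nu$ from \cite{DFMP}.

\begin{prop}\label{prop:lower}
For any LD-set $\Ds$,
$Z_\nu\ge\Phi_{\nu,\Ds}(y_0,y_1)\prod_{i=2}^n\big(\epsilon^-_\Ds\Psi_\Ds(y_i)\big)$.
\end{prop}

\begin{proof}
Restrict the expectation to the event $\{X_1,\dots,X_n\in\Ds\}$. Then integrate
out $X_n,\dots,X_2$ in turn, using
$Q(g_i\one_\Ds)\ge\epsilon^-_\Ds\Psi_\Ds(y_i)$ on $\Ds$.
\end{proof}

We now bring in (H2). Call an index $k\in\{0,\dots,n-1\}$ \emph{good} if $y_k$
and $y_{k+1}$ both belong to $\Ks$, and let $m$ be the number of good indices.

\begin{lem}\label{lem:bound}
Assume (H2), let $\eta\in(0,1)$ and let $\Cs$ be the corresponding LD-set.
Suppose that $Z_\nu,Z_{\nu'}>0$ and that $\nu(V)$, $\nu'(V)$ and all the
$\Upsilon_\Xs(y_i)$ are finite. Then
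\[
\tv{\phi_\nu-\phi_{\nu'}}\le\rho_\Cs^{m/4}
+\eta^{m/8}\,\frac{\nu(V)\vee\nu'(V)}{Z_\nu\wedge Z_{\nu'}}
\prod_{i=0}^n\Upsilon_\Xs(y_i).
\]
\end{lem}

\begin{proof}
Put $\tilde g_i(x)=g_i(x)\,\eta^{-\one_\Ks(y_i)\one_{\Cs^c}(x)}$. By (H2),
$\tilde g_i\,QV\le\Upsilon_\Xs(y_i)\,V$ on all of $\Xs$. Since $QV\ge1$,
iterating this inequality gives, for $k\le n$,
\begin{equation}\label{eq:drift}
\E_\nu\Big[\prod_{i=0}^k\tilde g_i(X_i)\Big]
\le\nu\left[\tilde g_0Q\tilde g_1\cdots Q\tilde g_kQV\right]
\le\nu(V)\prod_{i=0}^k\Upsilon_\Xs(y_i),
\end{equation}
and likewise for $\nu'$. As $g_i\le\tilde g_i$, the measures \eqref{eq:sigma}
are well defined.

Let $J$ be the set of good indices $k$ with $\sigma_k(\Cs)\le0$. The claim is
symmetric in $\nu$ and $\nu'$, and exchanging them turns each $\sigma_k$ into
$-\sigma_k$. We may therefore assume that $|J|\ge m/2$.

Let $S=\sum_{i=0}^n\one_\Ks(y_i)\one_{\Cs^c}(X_i)$. An index $k\in J$ fails to
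contribute to $N$ only if $k$ or $k+1$ contributes to $S$, so $N\ge m/2-2S$.
Thus either $N\ge m/4$ or $S>m/8$, and in both cases
\[
\rho_\Cs^N\le\rho_\Cs^{m/4}+\eta^{m/8}\,\eta^{-S}.
\]
Insert this in Proposition~\ref{prop:sign}. The first term gives
$\rho_\Cs^{m/4}$, because $\E_\nu[G_n]=Z_\nu$. The second is bounded by
\eqref{eq:drift}, because $G_n\eta^{-S}=\prod_{i=0}^n\tilde g_i(X_i)$.
\end{proof}

It remains to choose $\eta$.

\begin{cor}\label{cor:det}
Assume (H2). Let $\Ds$ be an LD-set, $M_0,M_1,M_2>0$ and $\gamma\in(0,1)$.
There is $\beta\in(0,1)$ such that
\begin{equation}\label{eq:det}
\tv{\phi_{\nu,n}[y_{0:n}]-\phi_{\nu',n}[y_{0:n}]}
\le\beta^n\left[1+\nu(V)\vee\nu'(V)\right]
\end{equation}
for all $n\ge1$, $\nu$, $\nu'$ and $y_{0:n}$ satisfying
\begin{equation}\label{eq:event}
\begin{aligned}
&\Phi_{\nu,\Ds}(y_0,y_1)\wedge\Phi_{\nu',\Ds}(y_0,y_1)>\e^{-M_0n},
&\qquad&\prod_{i=0}^n\Upsilon_\Xs(y_i)<\e^{M_1n},\\
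&\prod_{i=2}^n\Psi_\Ds(y_i)>\e^{-M_2n},
&&\sum_{i=1}^n\one_\Ks(y_i)>\frac{1+\gamma}2\,n .
\end{aligned}
\end{equation}
\end{cor}

\begin{proof}
Set $L=M_0+M_1+M_2+|\log\epsilon^-_\Ds|$ and $\eta=\e^{-16(L+1)/\gamma}$. Take
$\Cs$ from (H2), and let $\beta=\rho_\Cs^{\gamma/8}\vee2^{-\gamma/2}$. If
$n<2/\gamma$ or $\nu(V)\vee\nu'(V)=\infty$, the right-hand side of
\eqref{eq:det} exceeds $1$, so we exclude these cases.

By Proposition~\ref{prop:lower} and \eqref{eq:event}, $Z_\nu\wedge Z_{\nu'}>0$
and $\prod_{i=0}^n\Upsilon_\Xs(y_i)\le\e^{Ln}(Z_\nu\wedge Z_{\nu'})$. In
particular no $g_i$ vanishes identically. The $\Upsilon_\Xs(y_i)$ are therefore
positive, and hence finite, since their product is finite.

Fewer than $(1-\gamma)n/2$ of $y_1,\dots,y_n$ lie outside $\Ks$, and each of
them prevents at most two of the indices $1,\dots,n-1$ from being good. Hence
$m\ge\gamma n-1\ge\gamma n/2$, and Lemma~\ref{lem:bound} yields
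\[
\tv{\phi_\nu-\phi_{\nu'}}\le\rho_\Cs^{\gamma n/8}
+\e^{-(L+1)n}\,\e^{Ln}\left[\nu(V)\vee\nu'(V)\right].
\]
This implies \eqref{eq:det}, as $\e^{-1}<2^{-\gamma/2}\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Take $\beta$ from Corollary~\ref{cor:det}, applied with $M_0=M_1=M_2=M$ and
with $\gamma/2$ in place of $\gamma$. By (H1) and $\nu Q\one_\Ds>0$, we have
$\Phi_{\nu,\Ds}(Y_0,Y_1)>0$, and similarly for $\nu'$. Together with
\eqref{eq:hK}--\eqref{eq:hP}, this shows that almost surely $Y_{0:n}$ satisfies
\eqref{eq:event} for all large $n$. By \eqref{eq:det}, the upper limit in the
theorem is at most $\log\beta$, and we may take $c=-\frac12\log\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
The probability that $Y_{0:n}$ violates \eqref{eq:event} is at most
$r_0(\nu,n)+r_0(\nu',n)+\sum_{j=1}^3r_j(n)$. Bound the distance by $1$ on that
event, and by \eqref{eq:det} on its complement.
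\end{proof}

\appendix
\section{Technical remark on the definition of $r_2$}

We justify the claim in Remark~\ref{rem:compare}. In the model of
Section~\ref{sec:example} with $a=1/2$, append an independent standard Gaussian
coordinate $u$ to each observation $v$. With respect to the measure
$(2\pi)^{-1}\e^{-u-u^2/2}\,dv\,du$, the likelihood is
$g(x,(v,u))=\e^{u-(v-x)^2/2}$. Assumption (H2) holds with $V\equiv1$ and
$\Ks=\{v=0\}$. Take $\Ds=[-1,1]$, and scale $\lambda_\Ds$ so that
$\Psi_\Ds(0,u)=\e^u=\Upsilon_\Xs(0,u)$.

Let $Y_1=(0,T)$, $Y_2=(0,-T)$ and $Y_i=(0,0)$ otherwise, where $T\ge0$ is a
random variable to be chosen. If the sum in $r_2$ starts at $i=0$, then
$r_1(n)$, $r_2(n)$, $r_3(n)$ and $r_0(\delta_0,n)$ all vanish for large $n$.
Moreover $r_0(\delta_x,n)\le\Ps(T\le t(x))$, where
$t(x)=-\log\Phi_{\delta_x,\Ds}((0,0),(0,0))<\infty$.

For $n\ge1$, the filter $\phi_{\delta_x,n}[Y_{0:n}]$ does not depend on $T$. It
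is Gaussian, with a variance independent of $x$ and a mean equal to a non-zero
multiple of $x$. Hence there is $x_n$ such that the filters started from
$\delta_{x_n}$ and $\delta_0$ are at distance at least $1-n^{-2}$ at time $n$.
Choose the law of $T$ so that $\Ps(T>t(x_n))\ge1/n$ for every $n\ge1$. The bound
in expectation would then give $1-n^{-2}\le2\beta^n+1-1/n$ for all large $n$,
which is false for any $\beta<1$.

\end{document}
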